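# The maximum principle for a stochastic phase-field tumor model with nutrient noise and potentials of exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orrieri, Rocca and Scarpa proved that a stochastic Cahn–Hilliard reaction–diffusion model of tumor growth is well posed with multiplicative nutrient noise and potentials of up to exponential growth. Their maximum principle requires the nutrient noise to vanish and the potential to grow at most quartically. We remove both restrictions: the maximum principle holds under the well-posedness hypotheses, provided the coefficients are $C^1$. The proof rests on a stability estimate with a random weight and on pathwise boundedness of the phase variable at positive times. We also prove that, for generic targets, there is a unique optimal control on the given probability space.

## 1. Introduction and results

### 1.1 The problem

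Let $D\subset\mathbb R^3$ be a smooth bounded domain and $Q=(0,T)\times D$. We study the system of [1],

$$
\begin{aligned}
d\varphi&=\big[\Delta\mu+(\mathcal P\sigma-a-\alpha u)h(\varphi)\big]dt+G\,dW_1,\qquad \mu=-A\Delta\varphi+B\psi'(\varphi),\\
d\sigma&=\big[\Delta\sigma-c\sigma h(\varphi)-b(\sigma-w)\big]dt+\textstyle\sum_j h_j(\sigma)\,dW_2^j,
\end{aligned}\tag{1.1}
$$

with homogeneous Neumann conditions for $\varphi,\mu,\sigma$ and initial data $(\varphi_0,\sigma_0)$. Here $W=(W_1,W_2)$ is a cylindrical Wiener process on a separable Hilbert space $U=U_1\times U_2$, and $W_2^j$ are the coordinates of $W_2$. The filtration is the usual augmentation of the one generated by $W$ and an independent $\sigma$-field $\mathcal F_0$.

The set $\mathcal U$ of controls consists of all progressively measurable $(u,w)$ with $0\le u,w\le1$. The cost is

$$
\begin{aligned}
J(u,w)={}&\tfrac12\,\mathbb E\!\int_Q\big(\beta_1|\varphi-\varphi_Q|^2+\beta_4u^2+\beta_5w^2+\beta_6|\sigma-\sigma_Q|^2\big)\\
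&+\tfrac12\,\mathbb E\!\int_D\big(\beta_2|\varphi(T)-\varphi_T|^2+\beta_3(\varphi(T)+1)\big),
\end{aligned}
$$

with all $\beta_i\geq0$. The cost in [1] is the case $\beta_6=0$. We take $\varphi_T\in L^6(\Omega,\mathcal F_T;H^1(D))$ and $\varphi_Q,\sigma_Q\in\mathcal T$, where $\mathcal T$ is the space of progressively measurable elements of $L^6(\Omega;L^2(Q))$.

**Notation.** Let $H_s$ be the Hilbert scale with norm $\|(1-\Delta)^{s/2}\cdot\|_{L^2}$, where $\Delta$ is the Neumann Laplacian. Put $H=H_0$, $V=H_1$ and $V^*=H_{-1}$. We write $\|\cdot\|$ for the norm of $H$, $\|\cdot\|_r$ for that of $L^r(D)$, and $v_D$ for the mean of $v$. On $V_0^*=\{y\in V^*:y_D=0\}$, let $N=(-\Delta)^{-1}$ and $\|y\|_*=\|\nabla Ny\|$. Spaces of Hilbert–Schmidt operators are denoted by $\mathrm{HS}$. Finally,

$$\mathcal X=C([0,T];V^*\times H)\cap L^2(0,T;V\times V).$$

Throughout, we assume the well-posedness hypotheses of [1].

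* **(A1)** The constants $\mathcal P,a,\alpha,b,c,A,B$ are positive. The function $h:\mathbb R\to[0,1]$ is Lipschitz, with $h(-1)=0$ and $h(1)=1$.
* **(A2)** The potential $\psi\in C^2(\mathbb R)$ is nonnegative and satisfies
$$|\psi''|\le C_1(1+|\psi'|),\qquad \psi''\ge-C_2,$$
$$|\psi'(r)-\psi'(s)|\le C_3(1+|\psi''(r)|+|\psi''(s)|)\,|r-s|.$$
* **(A3)** The process $G$ is progressively measurable. Its norms in $L^4(0,T;\mathrm{HS}(U_1,V))$ and $L^\infty(0,T;\mathrm{HS}(U_1,V^*))$ are bounded random variables.
* **(A4)** We have $h_j\in W^{1,\infty}(\mathbb R)$, $h_j(0)=h_j(1)=0$ and $\sum_j\|h_j'\|_{L^\infty}^2<\infty$.
* **(A5)** The initial data are $\mathcal F_0$-measurable, with $\varphi_0\in L^6(\Omega;V)$, $\psi(\varphi_0)\in L^3(\Omega;L^1(D))$ and $0\le\sigma_0\le1$.

Condition (A2) covers nonnegative polynomials of every degree, and exponential wells such as $(\cosh r-\cosh 1)^2$.

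### 1.2 Previous results

Statement numbers in [1] refer to the arXiv version.

**Theorem 0** ([1, Theorem 2.2]). *For each control, (1.1) has a unique progressively measurable variational solution with $0\le\sigma\le1$ and*

$$
\begin{gathered}
\varphi\in L^6\big(\Omega;C([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;H_2)\big),\\
\sigma\in L^6\big(\Omega;C([0,T];H)\cap L^2(0,T;V)\big),\\
\nabla\mu\in L^6(\Omega;L^2(Q)),\qquad \mu_D\in L^3(\Omega;L^\infty(0,T)),\qquad\psi'(\varphi)\in L^3(\Omega;L^2(Q)).
\end{gathered}
$$

*Moreover, $\psi(\varphi)\in L^3(\Omega;L^\infty(0,T;L^1(D)))$, and all these norms are bounded uniformly over $\mathcal U$.*

The last sentence is contained in the a priori estimates of [1, §3.2], which pass to the limit by lower semicontinuity. Theorem 0 is the only result of [1] that we use.

Under (A1)–(A5), continuous dependence is proved in [1] only up to stopping times. The global stability estimate, the differentiability of the state and the maximum principle [1, Theorem 2.4, Proposition 2.9, Theorems 2.11–2.12] require in addition:

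1. no nutrient noise, that is, $h_j\equiv0$ (see [1, Remark 2.5]);
2. $\psi\in C^3$ with $|\psi'''(r)|\le C(1+|r|)$;
3. $\mathbb E\exp(\beta\|\varphi_0\|^2)<\infty$ for every $\beta$;
4. boundedness of $G$ in $\mathrm{HS}(U_1,H)$, and moments of $\|\varphi_0\|_V$ of order greater than $12$.

Optimal controls are shown in [1] to exist only in a relaxed sense, on a new probability space. Their existence on the given space and their uniqueness are left open.

To my knowledge, these are still the best results on this control problem. Scarpa [2, 3] obtained optimality conditions for stochastic Cahn–Hilliard equations without a mass source, assuming $|\psi''(r)|\le C(1+r^2)$. Fritz and Scarpa [4] and Rawat and Sakthivel [5] study well-posedness, rather than optimal control, for richer stochastic tumor models.

### 1.3 New results

Some statements use the following condition, which holds for deterministic and Gaussian initial data:

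$$\mathbb E\exp(\delta_0\|\varphi_0\|^2)<\infty\quad\text{for some }\delta_0>0.\tag{E}$$

**Theorem 1 (global Lipschitz stability).** *Let $(\varphi_i,\sigma_i)$, $i=1,2$, be states with controls $(u_i,w_i)\in\mathcal U$ and initial data satisfying (E). For $1\le r<r'<\infty$,*

$$
\begin{aligned}
\|(\varphi_1-\varphi_2,\sigma_1-\sigma_2)\|_{L^r(\Omega;\mathcal X)}\le{}& C\|(\varphi_1-\varphi_2,\sigma_1-\sigma_2)(0)\|_{L^{r'}(\Omega;V^*\times H)}\\&+C\|(u_1-u_2,w_1-w_2)\|_{L^{r'}(\Omega;L^2(Q))},
\end{aligned}
$$

*where $C$ does not depend on the controls.*

**Theorem 2 (pathwise boundedness).** *For every $\delta\in(0,T)$,*

$$\lim_{k\to\infty}\ \sup_{(u,w)\in\mathcal U}\ \mathbb P\Big(\sup_{\delta\le t\le T}\|\varphi(t)\|_\infty>k\Big)=0.$$

Suppose now that $h,h_j\in C^1$. The adjoint system is

$$
\begin{aligned}
-d\pi={}&\big[-A\Delta^2\pi+B\psi''(\varphi)\Delta\pi+h'(\varphi)\big((\mathcal P\sigma-a-\alpha u)\pi-c\sigma\rho\big)+\beta_1(\varphi-\varphi_Q)\big]dt-\xi\,dW,\\
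-d\rho={}&\big[\Delta\rho-(ch(\varphi)+b)\rho+\mathcal Ph(\varphi)\pi+\textstyle\sum_jh_j'(\sigma)\theta_j+\beta_6(\sigma-\sigma_Q)\big]dt-\theta\,dW,\\
\pi(T)={}&\pi_T:=\beta_2(\varphi(T)-\varphi_T)+\beta_3/2,\qquad\rho(T)=0.
\end{aligned}\tag{1.2}
$$

Here $\theta_j$ is the component of $\theta$ along $W_2^j$. An *adjoint state* is a progressively measurable $(\pi,\rho,\xi,\theta)$ that satisfies (1.2) in $V^*\times V^*$ for all $t$, almost surely, with

$$
\mathbb E\Big[\sup_t\big(\|\pi\|_V^2+\|\rho\|^2\big)+\int_0^T\!\big(\|\pi\|_{H_3}^2+\|\rho\|_V^2+\|\xi\|^2_{\mathrm{HS}(U,V)}+\|\theta\|^2_{\mathrm{HS}(U,H)}\big)dt\Big]<\infty.\tag{1.3}
$$

The equations make sense because $\psi''(\varphi)\in L^2(Q)$, so that $\psi''(\varphi)\Delta\pi\in L^1(0,T;L^{3/2})\subset L^1(0,T;V^*)$.

**Theorem 3 (maximum principle).** *Let $h,h_j\in C^1$, assume (E), and let $(u,w)\in\mathcal U$.*

**(a)** *There is a unique adjoint state.*

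**(b)** *Let $(u+k_u,w+k_w)\in\mathcal U$, and let $(\varphi_\varepsilon,\sigma_\varepsilon)$ be the state of $(u+\varepsilon k_u,w+\varepsilon k_w)$. As $\varepsilon\downarrow0$, the quotients $\varepsilon^{-1}(\varphi_\varepsilon-\varphi,\sigma_\varepsilon-\sigma)$ converge strongly in $L^r(\Omega;\mathcal X)$, for every $r<\infty$, to the unique solution of the linearized system. Moreover,*

$$\frac{d}{d\varepsilon}\Big|_{0+}J(u+\varepsilon k_u,w+\varepsilon k_w)=\mathbb E\int_Q\big[(\beta_4u-\alpha h(\varphi)\pi)k_u+(\beta_5w+b\rho)k_w\big].\tag{1.4}$$

**(c)** *If $(u,w)$ is optimal, then a.e. in $\Omega\times Q$, for all $s\in[0,1]$,*

$$(\beta_4u-\alpha h(\varphi)\pi)(s-u)\ge0,\qquad(\beta_5w+b\rho)(s-w)\ge0.$$

*In particular, if $\beta_4,\beta_5>0$, then $u$ and $w$ are the projections of $\alpha h(\varphi)\pi/\beta_4$ and $-b\rho/\beta_5$ onto $[0,1]$.*

*Without (E), parts (a) and (c) remain true if the expectation in (1.3) is taken over each event $\{\|\varphi_0\|\le k\}$, $k\in\mathbb N$.*

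Thus the maximum principle needs none of the restrictions 1–4.

**Theorem 4 (optimal controls on the given space).** *Let $\beta_1,\beta_4,\beta_5>0$. Suppose that either $\beta_6>0$ or all $h_j$ vanish. Then there is a dense $G_\delta$ set of targets $(\varphi_Q,\sigma_Q)\in\mathcal T^2$ (of targets $\varphi_Q\in\mathcal T$ if $\beta_6=0$) for which $J$ has exactly one minimizer in $\mathcal U$. For these targets, every minimizing sequence converges strongly to the minimizer in $L^2(\Omega\times Q)^2$.*

This answers the existence and uniqueness questions of [1] for generic targets. We make no existence claim for every target, or for nonzero nutrient noise with $\beta_6=0$.

**Method.** Because of the mass source, the difference of two states has nonzero mean. The usual $V^*$ estimate then produces the Gronwall factor $\exp(C\int_Q|\psi''(\varphi)|)$. This factor need not be integrable for superquartic $\psi$, since $\varphi_D$ has Gaussian fluctuations. We multiply the mean-zero part of the norm by a random weight depending on the spatial means. The Gronwall rate then becomes an arbitrarily small multiple of a dissipation that has an exponential moment, plus a constant. Theorem 2 justifies the energy and duality identities that give uniqueness for the linearized and adjoint systems.

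Several known ideas also enter. Exponential discounting of a random Gronwall rate goes back to Schmalfuss [6]. Estimating adjoint states by duality follows [7, 1]. The proof of Theorem 2 is a comparison and iteration argument in the style of Campanato. Theorem 4 follows the generic minimization ideas of Edelstein, Asplund and Baranger [8–10]; a connection with nearest-point problems is already noted in [1].

We use Itô's formula in Gelfand triples and the standard $L^2$ theory of linear coercive forward and backward equations with bounded coefficients [11, 12]. The letters $C$ and $c_0$ denote positive constants independent of the controls.

## 2. The potential and an exponential moment

Put $\kappa=BC_2+1$ and

$$\gamma(r)=B(\psi'(r)-\psi'(0))+\kappa r,\qquad\Gamma=1+|\gamma|,\qquad\Psi(r)=\int_0^r\gamma.$$

Then $\mu=-A\Delta\varphi+\gamma(\varphi)-\kappa\varphi+B\psi'(0)$. The source $S=(\mathcal P\sigma-a-\alpha u)h(\varphi)$ is uniformly bounded.

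We have $\gamma(0)=0$ and $\gamma'\ge1$, so $\Gamma(r)\ge1+|r|$. Assumption (A2), with $s=0$ in its last inequality, gives

$$\frac{c_0\Gamma(r)}{1+|r|}\le\gamma'(r)\le C\Gamma(r),\qquad\text{and hence}\qquad\Gamma(r)\le e^{C|r-s|}\Gamma(s).\tag{2.1}$$

For $|r|\ge1$ we have $\Psi(r)\ge|\gamma(r-\operatorname{sgn}r)|$. Therefore

$$\Gamma\le C(1+\Psi),\qquad1+\Psi(r)\le e^{C|r-s|}(1+\Psi(s)).\tag{2.2}$$

For a function $f$, write $f[r,s]=(f(r)-f(s))/(r-s)$. Set $f[r,r]=f'(r)$ if $f\in C^1$, and $f[r,r]=0$ otherwise. Then $\gamma[r,s]\ge1$ and

$$c_0\,\frac{\Gamma(r)+\Gamma(s)}{1+|r|+|s|}\le\gamma[r,s]\le C(\Gamma(r)+\Gamma(s)).\tag{2.3}$$

The upper bound follows from (2.1), since $\Gamma$ attains its maximum over a segment at an endpoint. For the lower bound, assume $\Gamma(r)\ge\Gamma(s)$. If $\Gamma\ge\Gamma(r)/2$ on the whole segment, use (2.1). Otherwise, monotonicity of $\gamma$ gives $|\gamma(r)-\gamma(s)|\ge\Gamma(r)/2$.

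Define the dissipation

$$\mathcal D(\varphi)=1+\|\varphi\|_{H_2}^2+\int_D\gamma'(\varphi)|\nabla\varphi|^2+\int_D(\gamma(\varphi)-\gamma(\varphi_D))(\varphi-\varphi_D).$$

**Lemma 5.** *Under (E), there is $\delta_1>0$ such that*

$$\sup_{\mathcal U}\ \mathbb E\exp\Big(\delta_1\sup_t\|\varphi(t)\|^2+\delta_1\int_0^T\mathcal D(\varphi)\,dt\Big)<\infty.$$

*Proof.* For a.e. $t$ we have $\varphi(t)\in H_2\subset L^\infty$, so $-(\gamma(\varphi),\Delta\varphi)=\int_D\gamma'(\varphi)|\nabla\varphi|^2$. Apply Itô's formula to $Y=\|\varphi\|^2+\|\varphi-\varphi_D\|_*^2$. Using $\|\nabla\varphi\|^2\le\|\varphi\|\|\Delta\varphi\|$ and the bound on $S$, we obtain

$$dY+c_0\mathcal D(\varphi)\,dt\le C\big(1+Y+\|G\|^2_{\mathrm{HS}(U_1,H)}\big)dt+dM,$$

where $dM=2(\varphi+N(\varphi-\varphi_D),G\,dW_1)$. By (A3),

$$d\langle M\rangle\le C\|\varphi\|_V^2\,dt\le C\mathcal D(\varphi)\,dt.$$

Multiply the inequality for $Y$ by $e^{-Ct}$ and put $\tilde M=\int e^{-Ct}dM$. For small $\eta>0$, half of the dissipation dominates $\eta\langle\tilde M\rangle$. Thus

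$$\sup_tY+\int_0^T\mathcal D(\varphi)\,dt\le C\big(1+\|\varphi_0\|^2+\Xi\big),\qquad\Xi=\sup_t\big(\tilde M_t-\eta\langle\tilde M\rangle_t\big).$$

The exponential martingale inequality gives $\mathbb P(\Xi>s)\le e^{-2\eta s}$. The claim follows from (E) and the Cauchy–Schwarz inequality. ∎

## 3. Proof of Theorem 2

Fix $\nu=6/25$ and $\lambda=\nu+2/5=16/25$. What matters is that $1/8<\nu<1/4$ and $5/8<\lambda<1$.

### Step 1. Two elliptic estimates

Suppose that $\chi,\eta\in V$, that $\gamma(\chi)\in L^1$, and that $-A\Delta\chi+\gamma(\chi)=\eta$ holds against test functions in $V\cap L^\infty$. Test with $\gamma(\chi_k)^5$, where $\chi_k$ is the truncation of $\chi$ at $\pm k$. This gives $\|\gamma(\chi_k)\|_6\le\|\eta\|_6$. Let $k\to\infty$. By Neumann regularity and $|\chi|\le|\gamma(\chi)|$, we get $\chi\in H_2$ and

$$\|\gamma(\chi)\|_6+\|\chi\|_{W^{2,6}}\le C\|\eta\|_V.\tag{3.1}$$

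Next, apply the Gagliardo–Nirenberg inequality $\|\zeta\|_{W^{2,\infty}}\le C\|\zeta\|_6^{3/8}\|\zeta\|_{W^{4,6}}^{5/8}$ to $\zeta=Ny$. This gives

$$\|y\|_\infty\le C\|y\|_*^{3/8}\|y\|_{W^{2,6}}^{5/8}\qquad(y\in W^{2,6},\ y_D=0).\tag{3.2}$$

### Step 2. Removing the noise and the mean

Let $Z^0(t)=\int_0^te^{-(t-s)A\Delta^2}G\,dW_1$, and choose $\nu'\in(\nu,1/4)$. By (A3) and the Cauchy–Schwarz inequality,

$$\int_0^t(t-s)^{-2\nu'}\|G(s)\|^2_{\mathrm{HS}(U_1,V)}\,ds\le C.$$

So the stochastic convolution with the additional kernel $(t-s)^{-\nu'}$ belongs to $L^r(\Omega\times(0,T);V)$ for every finite $r$. The factorization method [13] then gives, almost surely,

$$Z^0\in C^\nu([0,T];V)\cap C([0,T];H_{1+4\nu}).\tag{3.3}$$

Note that $H_{1+4\nu}\subset L^\infty$. The linear energy estimate also gives $Z^0\in L^2(0,T;H_2)$.

Let $K$ be the sum of the norms in (3.3), of $\sup_t(\|\varphi\|_V+\int_D\Psi(\varphi))$, and of $\|\mu\|_{L^2(0,T;V)}$. The supremum equals the essential supremum, by continuity in $H$ and lower semicontinuity. By Theorem 0, $K$ is bounded in probability uniformly over $\mathcal U$.

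It therefore suffices to prove a deterministic bound for $\sup_{[\delta,T]}\|\varphi\|_\infty$ on each event $\{K\le k\}$. In the rest of this section, constants may depend on $k$ and $\delta$.

Put

$$Z(t)=Z^0(t)+(\varphi_0)_D+\int_0^tS_D\,ds,\qquad v=\varphi-Z.$$

Then $Z$ is bounded in the spaces (3.3), $v_D=0$, and

$$\partial_tv=\Delta\big(-A\Delta v+\gamma(v+Z)\big)+F,\qquad F=-\kappa\Delta\varphi+S-S_D,\qquad\|F\|_*\le C.\tag{3.4}$$

By (2.2) and (3.1), $\Gamma(\varphi)$ is bounded in $L^\infty(0,T;L^1)\cap L^2(0,T;L^6)$.

### Step 3. Comparison flows

Fix $t\in[\delta,T]$ and $0<\tau\le\delta$. Put $I=[t-\tau,t]$ and $Z_\tau=e^{-\tau A\Delta^2}Z(t)$. By (3.3) and spectral calculus,

$$\sup_{s\in I}\|Z(s)-Z_\tau\|_V\le C\tau^\nu,\qquad\|Z_\tau\|_\infty\le C,\qquad\|Z_\tau\|_{H_3}\le C\tau^{\nu-1/2}.\tag{3.5}$$

On the Hilbert space $V_0^*$, consider the convex lower semicontinuous functional

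$$E_\tau(y)=\frac A2\|\nabla y\|^2+\int_D\Psi(y+Z_\tau),$$

extended by $+\infty$ outside $V$. By (2.2), $E_\tau(v(t-\tau))\le C$.

Let $\zeta\in\partial E_\tau(y)$ and $\chi=y+Z_\tau$. By (2.2), we may differentiate $E_\tau$ at $y$ in mean-zero directions from $V\cap L^\infty$. This yields

$$-A\Delta\chi+\gamma(\chi)=N\zeta+\gamma(\chi)_D-A\Delta Z_\tau.$$

By (3.1) and (3.5), it follows that $\zeta=-\Delta(-A\Delta y+\gamma(\chi))$ and

$$\|\gamma(\chi)\|_6+\|y\|_{W^{2,6}}\le C\big(1+E_\tau(y)+\|\zeta\|_*+\tau^{\nu-1/2}\big).\tag{3.6}$$

Let $y_\tau$ be the gradient flow of $E_\tau$ starting from $v(t-\tau)$ at time $t-\tau$. We use the following facts from [14, Chapter III]. The decrease of the energy over any interval equals the integral of $\|y_\tau'\|_*^2$. After the initial time, the right derivative $y_\tau'$ exists everywhere, belongs to $-\partial E_\tau(y_\tau)$, and has nonincreasing norm.

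These facts imply

$$\|y_\tau'(s)\|_*\le\frac3\tau\|y_\tau(t)-y_\tau(t-\tau)\|_*\qquad(t-\tau/2\le s\le t).\tag{3.7}$$

Indeed, put $g(s)=E_\tau(y_\tau(s))-E_\tau(y_\tau(t))$, which is nonnegative and nonincreasing on $I$. Convexity gives $\frac12\frac d{ds}\|y_\tau(s)-y_\tau(t)\|_*^2\le-g(s)$. Hence

$$\frac12\|y_\tau(t)-y_\tau(t-\tau)\|_*^2\ge\frac\tau4\,g\big(t-\tfrac{3\tau}4\big)\ge\frac{\tau^2}{16}\big\|y_\tau'(t-\tfrac\tau2)\big\|_*^2,$$

which proves (3.7).

### Step 4. The comparison error

By the energy identity, (2.2) and (3.6), the function $\Gamma(y_\tau+Z_\tau)$ is bounded in $L^\infty(I;L^1)\cap L^2(I;L^6)$. By (2.3), so is $\hat q=\gamma[\varphi,y_\tau+Z_\tau]$. Since $\|\hat q\|_{3/2}\le\|\hat q\|_1^{3/5}\|\hat q\|_6^{2/5}$, we get

$$\int_I\|\hat q\|_{3/2}\,ds\le C\tau^{4/5}.$$

Put $e=v-y_\tau$. Pointwise,

$$\big(\gamma(\varphi)-\gamma(y_\tau+Z_\tau)\big)e=\hat q\,(e+Z-Z_\tau)\,e\ge-\tfrac14\hat q\,|Z-Z_\tau|^2.$$

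Subtract the equation of $y_\tau$ from (3.4) and test with $Ne$. Using (3.5) and $V\subset L^6$, we obtain

$$\frac d{ds}\|e\|_*^2\le C\tau^{2\nu}\|\hat q\|_{3/2}+C\|e\|_*.$$

Since $e(t-\tau)=0$, $2\nu+4/5=2\lambda$ and $\lambda<1$, it follows that

$$\sup_I\|v-y_\tau\|_*\le C\tau^\lambda.\tag{3.8}$$

### Step 5. Iteration

Put $d(\tau)=\tau^{-\lambda}\|v(t)-v(t-\tau)\|_*$. By (3.7) and (3.8),

$$\|y_\tau'\|_*\le3\tau^{\lambda-1}(d(\tau)+C)\quad\text{on }[t-\tau/2,t].\tag{3.9}$$

For $0<\varepsilon\le1/2$, integrate (3.9) over $[t-\varepsilon\tau,t]$ and use (3.8) again. This gives

$$d(\varepsilon\tau)\le3\varepsilon^{1-\lambda}d(\tau)+C_\varepsilon.$$

Fix $\varepsilon$ with $3\varepsilon^{1-\lambda}\le1/2$ and put $\tau_i=\varepsilon^i\delta$. Since $d(\delta)\le C$, we obtain $d(\tau_i)\le C$ for all $i$.

Let $Y_i=y_{\tau_i}(t)$. By (3.6), (3.8), (3.9) and $\lambda-1<\nu-1/2$,

$$\|Y_i-v(t)\|_*\le C\tau_i^\lambda,\qquad\|Y_i\|_{W^{2,6}}\le C\tau_i^{\lambda-1}.$$

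Now (3.2) gives $\|Y_{i+1}-Y_i\|_\infty\le C\tau_i^{\lambda-5/8}$, which is summable. Also $\|Y_0\|_\infty\le C$, and $Y_i\to v(t)$ in $V^*$. Hence $\|v(t)\|_\infty\le C$, and so $\|\varphi(t)\|_\infty\le C$, uniformly for $t\in[\delta,T]$. ∎

## 4. The weighted estimate and Theorem 1

Let $\varphi_1,\varphi_2$ be two states, possibly equal, whose initial data satisfy (E). Put $q=\gamma[\varphi_1,\varphi_2]$ and $q_n=q\wedge n$ for $n\in\{1,2,\dots,\infty\}$. By (2.3) and Theorem 0, $q\in L^3(\Omega;L^2(Q))$. Consider the linear system

$$
\begin{aligned}
\partial_tx&=\Delta\big(-A\Delta x+(q_n-\kappa)x\big)+a_1x+a_2z+f,\\
dz&=(\Delta z+a_3x+a_4z+g)\,dt+\textstyle\sum_j\ell_jz\,dW_2^j.
\end{aligned}\tag{4.1}
$$

The coefficients and sources are progressively measurable. We assume $|a_i|\le L$ and $\sum_j\ell_j^2\le L$ for a constant $L$, and $f,g\in L^2(Q)$ almost surely.

A *solution* is a progressively measurable pair $(x,z)$ with paths in $\mathcal X$ that satisfies (4.1) in $H_{-4}\times V^*$. This makes sense because $q_nx\in L^1(Q)$.

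**Proposition 6.** *For $1\le r<r'<\infty$, every solution satisfies*

$$\|(x,z)\|_{L^r(\Omega;\mathcal X)}\le C\big(\|(x,z)(0)\|_{L^{r'}(\Omega;V^*\times H)}+\|(f,g)\|_{L^{r'}(\Omega;L^2(Q))}\big),$$

*where $C$ is independent of $n$ and of the controls.*

### 4.1 The weight

Let $\tilde\Gamma$ be the convolution of $\Gamma$ with a fixed smooth, compactly supported probability density. By (2.1), $\tilde\Gamma$ is comparable to $\Gamma$, and $|\tilde\Gamma'|+|\tilde\Gamma''|\le C\tilde\Gamma$. With $m_i=(\varphi_i)_D$, define

$$\varpi=\frac{(1+m_1^2+m_2^2)^{1/2}}{\tilde\Gamma(m_1)+\tilde\Gamma(m_2)}+\frac1n.$$

As a function of $(m_1,m_2)$, this weight has first and second derivatives bounded by $C\varpi$. By (A3), each $m_i$ is an Itô process with bounded drift and diffusion. Therefore

$$c_0e^{-C(|m_1|+|m_2|)}\le\varpi\le C,\qquad d\varpi=\varpi\,(b_0\,dt+dM_0),\tag{4.2}$$

where $|b_0|\le C$ and $M_0$ is a continuous martingale with $d\langle M_0\rangle\le C\,dt$.

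Write $\mathcal D=\mathcal D(\varphi_1)+\mathcal D(\varphi_2)$ and

$$\mathcal E(x)=A\|\nabla x\|^2+\int_Dq_nx^2\ \ge\ c_0\|x\|_V^2.$$

**Lemma 7.** *For every $\varepsilon>0$ and $x\in V$, a.e. in $\Omega\times(0,T)$ and uniformly in $n$,*

$$\varpi\int_Dq_n\le\varepsilon\mathcal D+C_\varepsilon,\tag{4.3}$$

$$\|x\|^2\le C\,\mathcal D\,\varpi\,\mathcal E(x).\tag{4.4}$$

*Proof.* Put $m_*=1+|m_1|+|m_2|$ and $\Gamma_*=\Gamma(m_1)+\Gamma(m_2)$. Then $\varpi-1/n$ is comparable to $m_*/\Gamma_*$, and $m_*/\Gamma_*\le1$.

Let $R\ge1$. Considering separately $|\varphi_i-m_i|\le R$ and $|\varphi_i-m_i|>R$, we find

$$\Gamma(\varphi_i)\le e^{CR}\Gamma(m_i)+R^{-1}(\gamma(\varphi_i)-\gamma(m_i))(\varphi_i-m_i).$$

With (2.3) and $q_n/n\le1$, this gives

$$\varpi\int_Dq_n\le C+Ce^{CR}m_*+C\mathcal D/R.$$

Since $m_*\le C\mathcal D^{1/2}$, we obtain (4.3) by taking $R$ large and applying Young's inequality.

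For (4.4), assume by symmetry that $\Gamma(m_1)\ge\Gamma(m_2)$, and let $D'=\{|\varphi_1-m_1|>1\}$. Outside $D'$, (2.1), (2.3) and $H_2\subset L^\infty$ give

$$q\ge\frac{c_0\Gamma_*}{1+\|\varphi_1\|_\infty+\|\varphi_2\|_\infty}\ge c_0\Gamma_*\mathcal D^{-1/2}.$$

We have $\varpi\ge c_0/\Gamma_*$ and $\varpi\ge1/n$. Hence $\varpi q_n\ge c_0\mathcal D^{-1/2}$ outside $D'$, which gives the required bound for $\int_{D\setminus D'}x^2$.

To treat $D'$, put $\zeta=\min(1,|\varphi_1-m_1|)$. On $[m_1-1,m_1+1]$, (2.1) gives

$$\gamma'\ge\frac{c_0\Gamma(m_1)}{1+|m_1|}\ge\frac{c_0}{\varpi}.$$

Consequently,

$$\zeta^2\le C\varpi\,(\gamma(\varphi_1)-\gamma(m_1))(\varphi_1-m_1),\qquad|\nabla\zeta|^2\le C\varpi\,\gamma'(\varphi_1)|\nabla\varphi_1|^2.$$

By Sobolev's inequality, $|D'|^{1/3}\le\|\zeta\|_6^2\le C\varpi\mathcal D$. Therefore

$$\int_{D'}x^2\le|D'|^{2/3}\|x\|_6^2\le C\varpi\mathcal D\,\mathcal E(x).\qquad∎$$

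### 4.2 Proof of Proposition 6

**The mean-zero part.** Put $y=x-x_D$. By Theorem 2, $q$ is almost surely bounded on $(\delta,T)\times D$ for every $\delta>0$. Thus $\partial_ty\in L^2(\delta,T;H_{-3})$. The chain rule in the triple $(H_1,H_{-1},H_{-3})$ gives, on $(0,T]$,

$$\frac12\frac d{dt}\|y\|_*^2+A\|\nabla x\|^2+\int_Dq_nx(x-x_D)=\kappa\|y\|^2+(a_1x+a_2z+f,Ny).$$

Use $2x(x-x_D)\ge x^2-x_D^2$ and $\|y\|^2\le\|y\|_*\|\nabla x\|$. With $P=x_D^2+\|z\|^2$, we get

$$\frac d{dt}\|y\|_*^2+\mathcal E(x)\le P\int_Dq_n+C\big(\|y\|_*^2+P+\|f\|^2\big).\tag{4.5}$$

The right side is integrable on $(0,T)$, and $\|y\|_*^2$ is continuous at $0$. Hence $\|y\|_*^2$ is absolutely continuous on all of $[0,T]$.

**The mean and the nutrient.** The equation for $x_D$ and Itô's formula for $\|z\|^2$ give

$$dP+2\|\nabla z\|^2dt\le C\big(\|x\|P^{1/2}+P+\|f\|^2+\|g\|^2\big)dt+dM_1,$$

where $d\langle M_1\rangle\le CP^2dt$. For $\Lambda\ge1$, (4.4) implies

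$$C\|x\|P^{1/2}\le\frac\Lambda2\varpi\mathcal E(x)+\frac{C'}\Lambda\mathcal DP.$$

**The weighted norm.** Set

$$X=\Lambda\varpi\|y\|_*^2+P,\qquad\mathcal G=\frac\Lambda2\varpi\mathcal E(x)+2\|\nabla z\|^2.$$

Combining the preceding inequalities with (4.2) gives

$$dX+\mathcal G\,dt\le\Big(\Lambda\varpi\int_Dq_n+\frac{C'}\Lambda\mathcal D+C_\Lambda\Big)X\,dt+C_\Lambda\big(\|f\|^2+\|g\|^2\big)dt+dM,$$

where $d\langle M\rangle\le CX^2dt$.

Given $\varepsilon>0$, first choose $\Lambda$ with $C'/\Lambda\le\varepsilon/2$. Then apply (4.3) with $\varepsilon/(2\Lambda)$. The coefficient of $X$ is now at most $\varepsilon\mathcal D+C_\varepsilon$. Define

$$\Theta_t=\exp\int_0^t(\varepsilon\mathcal D+C_\varepsilon)\,ds,\qquad\tilde X=X/\Theta.$$

Then

$$\tilde X_t+\int_0^t\frac{\mathcal G}\Theta\,ds\le R+\tilde M_t,\qquad R=X_0+C\|(f,g)\|_{L^2(Q)}^2,\qquad d\langle\tilde M\rangle\le C\tilde X^2dt.\tag{4.6}$$

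**Moments.** Let $p=r'/2$; we may assume $\mathbb ER^p<\infty$. Partition $[0,T]$ by points $t_i$ with mesh $\tau$, and put $s_i=\mathbb E\sup_{t\le t_i}\tilde X_t^p$. After stopping, these numbers are finite. The Burkholder–Davis–Gundy inequality gives

$$s_i\le C\,\mathbb ER^p+Cs_{i-1}+C\tau^{p/2}s_i.$$

For small $\tau$, the last term can be absorbed. Iterate, remove the stopping, and use (4.6) once more. We obtain

$$\mathbb E\Big(\sup_t\tilde X+\int_0^T\frac{\mathcal G}\Theta\,dt\Big)^p\le C\,\mathbb ER^p.$$

Finally,

$$\|(x,z)\|_{\mathcal X}^2\le C\,\Theta_T\,\sup_t\varpi^{-1}\,\Big(\sup_t\tilde X+\int_0^T\frac{\mathcal G}\Theta\,dt\Big).$$

By (4.2) and Lemma 5, $\sup_t\varpi^{-1}$ has moments of every order. By Lemma 5, $\Theta_T$ has a moment of any prescribed order if $\varepsilon$ is small enough. These bounds are uniform in $n$ and in the controls. Since $r<r'$, Hölder's inequality completes the proof. ∎

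### 4.3 Proof of Theorem 1

The pair $(\varphi_1-\varphi_2,\sigma_1-\sigma_2)$ solves (4.1) with $n=\infty$, with coefficients

$$
\begin{gathered}
a_1=(\mathcal P\sigma_1-a-\alpha u_1)\,h[\varphi_1,\varphi_2],\qquad a_2=\mathcal Ph(\varphi_2),\\
a_3=-c\sigma_1\,h[\varphi_1,\varphi_2],\qquad a_4=-ch(\varphi_2)-b,\qquad\ell_j=h_j[\sigma_1,\sigma_2],
\end{gathered}\tag{4.7}
$$

and with sources $f=-\alpha h(\varphi_2)(u_1-u_2)$ and $g=b(w_1-w_2)$. Apply Proposition 6. ∎

## 5. Proof of Theorem 3

We assume (E) until the last paragraph of this section.

### 5.1 Solving the linear system

Consider (4.1) with zero initial data. For $n<\infty$, the system has bounded coefficients and is coercive in the triple based on $H_2\times V\subset H\times H$. So, for progressively measurable $f,g\in L^2(\Omega\times Q)$, it has a unique solution

$$\mathcal L^n(f,g)\in L^2\big(\Omega;C([0,T];H\times H)\cap L^2(0,T;H_2\times V)\big).$$

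Let $\mathcal B$ be the space of bounded progressively measurable sources. Let $\mathcal B_0$ consist of those that vanish on $[0,\delta]$ for some $\delta>0$.

Take such a source and such a $\delta$. All $\mathcal L^n(f,g)$ vanish on $[0,\delta]$. For $n'\ge n$, the energy estimate shows that $\mathcal L^{n'}(f,g)$ and $\mathcal L^n(f,g)$ agree up to the stopping time

$$\inf\{t>\delta:\|q\|_{L^\infty((\delta,t)\times D)}>n\}\wedge T.$$

By Theorem 2, the sequence $\mathcal L^n(f,g)$ is almost surely eventually constant. Its limit $\mathcal L(f,g)=(x,z)$ solves (4.1) with $n=\infty$, and

$$\mathcal L(f,g)=\mathcal L^n(f,g)\quad\text{on the event }\{\|q\|_{L^\infty((\delta,T)\times D)}\le n\}.\tag{5.1}$$

In particular, almost surely,

$$x\in L^2(0,T;H_2),\qquad\partial_tx\in L^2(0,T;H_{-2}).\tag{5.2}$$

For general $(f,g)\in\mathcal B$, Proposition 6 shows that $\mathcal L(1_{(\delta,T]}(f,g))$ converges in every $L^r(\Omega;\mathcal X)$ as $\delta\downarrow0$. Since $q\in L^2(Q)$, the limit solves (4.1). It is the unique solution, again by Proposition 6. We denote it by $\mathcal L(f,g)$.

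The *linearized system* at $(u,w)$ is (4.1) with $n=\infty$ and zero initial data, with both states in $q$ and in (4.7) equal to the state of $(u,w)$, and with sources

$$(f,g)=(-\alpha h(\varphi)k_u,\ bk_w).\tag{5.3}$$

From now on, $q,a_i,\ell_j,\mathcal L^n,\mathcal L$ refer to these coefficients. In particular, $q-\kappa=B\psi''(\varphi)$.

### 5.2 Existence of an adjoint state

Put $F_1=\beta_1(\varphi-\varphi_Q)$ and $F_2=\beta_6(\sigma-\sigma_Q)$. These belong to $L^6(\Omega;L^2(Q))$, and $\pi_T\in L^6(\Omega;V)$. For finite $n$, consider

$$
\begin{aligned}
-d\pi_n&=\big[-A\Delta^2\pi_n+(q_n-\kappa)\Delta\pi_n+a_1\pi_n+a_3\rho_n+F_1\big]dt-\xi_n\,dW,\\
-d\rho_n&=\big[\Delta\rho_n+a_2\pi_n+a_4\rho_n+\textstyle\sum_j\ell_j\theta_{n,j}+F_2\big]dt-\theta_n\,dW,
\end{aligned}\tag{5.4}
$$

with terminal value $(\pi_T,0)$. This system has bounded coefficients and is coercive in the triple based on $H_3\times V\subset V\times H$. Also $\|\sum_j\ell_j\theta_{n,j}\|^2\le L\|\theta_n\|^2_{\mathrm{HS}}$. So (5.4) has a unique solution satisfying (1.3). We show that the bound (1.3) is uniform in $n$.

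**A bound by duality.** Let $(x,z)=\mathcal L^n(f,g)$. Itô's formula for $(x,\pi_n)+(z,\rho_n)$ gives

$$\mathbb E\int_Q(f\pi_n+g\rho_n)=\mathbb E\langle x(T),\pi_T\rangle+\mathbb E\int_Q(F_1x+F_2z).\tag{5.5}$$

Here the covariation $\sum_j(\ell_jz,\theta_{n,j})\,dt$ cancels the corresponding drift term in (5.4).

Let $I_t=\int_0^t(\|\pi_n\|^2+\|\rho_n\|^2)\,ds$, and choose the adapted source $(f,g)=(I_t\wedge k)(\pi_n,\rho_n)$. Put $\Phi=\int_0^{I_T}(s\wedge k)\,ds$. The left side of (5.5) is $\mathbb E\Phi$, which is finite. Moreover,

$$\|(f,g)\|_{L^2(Q)}^2\le(I_T\wedge k)\,\Phi\le\sqrt2\,\Phi^{3/2}.$$

Proposition 6 with $r=6/5$ and $r'=4/3$ therefore gives

$$\mathbb E\Phi\le C\|(x,z)\|_{L^{6/5}(\Omega;\mathcal X)}\le C(\mathbb E\Phi)^{3/4}.$$

Letting $k\to\infty$, we obtain

$$\|(\pi_n,\rho_n)\|_{L^4(\Omega;L^2(Q))}\le C.\tag{5.6}$$

**The energy bound.** Set $Y=\|\nabla\pi_n\|^2+\|\rho_n\|^2$ and

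$$\mathcal A_t=\int_0^t\Big(\|\nabla\Delta\pi_n\|^2+\int_Dq_n|\Delta\pi_n|^2+\|\nabla\rho_n\|^2+\|\nabla\xi_n\|_{\mathrm{HS}}^2+\|\theta_n\|_{\mathrm{HS}}^2\Big)ds.$$

Apply Itô's formula to $Y$. The term containing $q_n$ has the favorable sign. Using Young's inequality and $\|\Delta\pi_n\|^2\le\varepsilon\|\nabla\Delta\pi_n\|^2+C_\varepsilon\|\pi_n\|^2$, we find, for every stopping time $\tau\le T$,

$$Y_\tau+c_0\,\mathbb E[\mathcal A_T-\mathcal A_\tau\mid\mathcal F_\tau]\le\mathbb E[R_n\mid\mathcal F_\tau],$$

where

$$R_n=\|\nabla\pi_T\|^2+C\|(\pi_n,\rho_n,F_1,F_2)\|^2_{L^2(Q)}.$$

By (5.6), $R_n$ is bounded in $L^2(\Omega)$. Doob's inequality bounds $\sup_tY$ in $L^2(\Omega)$. The Garsia–Neveu lemma [15, Chapter VI] turns the conditional bound on the increments of $\mathcal A$ into $c_0\|\mathcal A_T\|_{L^2(\Omega)}\le2\|R_n\|_{L^2(\Omega)}$.

**The mean.** The scalar process $(\pi_n)_D$ satisfies

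$$-d(\pi_n)_D=(q_n\Delta\pi_n+a_1\pi_n+a_3\rho_n+F_1)_D\,dt-(\xi_n)_D\,dW.$$

We have

$$\int_Q|q_n\Delta\pi_n|\le\|q\|_{L^1(Q)}^{1/2}\,\mathcal A_T^{1/2}.$$

The two factors are bounded in $L^6(\Omega)$ and $L^4(\Omega)$, so their product is bounded in $L^2(\Omega)$. Doob's inequality and the Itô isometry now bound $\sup_t|(\pi_n)_D|$ and $(\xi_n)_D$ in the required $L^2$ spaces. Thus (1.3) holds uniformly in $n$.

**The limit.** Take a subsequence that converges weakly in the time-integrated norms of (1.3). Since $q_n\to q$ strongly in $L^2(\Omega\times Q)$, we have $q_n\Delta\pi_n\rightharpoonup q\Delta\pi$ in $L^1(\Omega\times Q)$. Every other term of the integrated form of (5.4) is either fixed or a bounded linear function of the unknowns.

The limit therefore satisfies (1.2) for a.e. $t$. The right sides of the integrated equations define a version that is continuous in $V^*\times V^*$. It satisfies (1.3) by lower semicontinuity.

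### 5.3 Duality and uniqueness

Let $(\pi,\rho,\xi,\theta)$ be any adjoint state. Let $(f,g)\in\mathcal B_0$ vanish on $[0,\delta]$, and put $(x,z)=\mathcal L(f,g)$.

By Theorem 2, the drift of $\pi$ lies in $L^2(\delta,T;V^*)$ almost surely. Together with (5.2), this permits the Itô product formula on $[\delta,T]$, after localization. We use the triple $(H_2,H,H_{-2})$ for $(x,\pi)$ and the triple $(V,H,V^*)$ for $(z,\rho)$. It follows that

$$\langle x(t),\pi(t)\rangle+(z(t),\rho(t))-\int_0^t\!\!\int_D(f\pi+g\rho-F_1x-F_2z)$$

is a local martingale starting at zero. Its supremum is integrable, by (1.3) and Proposition 6. It is therefore a martingale, and

$$\mathbb E\int_Q(f\pi+g\rho)=\mathbb E\langle x(T),\pi_T\rangle+\mathbb E\int_Q(F_1x+F_2z).\tag{5.7}$$

By Proposition 6, this identity extends to all $(f,g)\in\mathcal B$. It determines $(\pi,\rho)$. The semimartingale decomposition then determines $(\xi,\theta)$. This proves (a).

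### 5.4 Differentiability

Let $\mathcal L_\varepsilon$ and $\mathcal L_\varepsilon^n$ be the operators of §5.1 with the coefficients $q^\varepsilon=\gamma[\varphi_\varepsilon,\varphi]$ and (4.7), where state 1 is $(\varphi_\varepsilon,\sigma_\varepsilon)$ and state 2 is $(\varphi,\sigma)$. With the source (5.3),

$$(x_\varepsilon,z_\varepsilon):=\varepsilon^{-1}(\varphi_\varepsilon-\varphi,\sigma_\varepsilon-\sigma)=\mathcal L_\varepsilon(f,g).$$

We claim that $\mathcal L_\varepsilon(f,g)\to\mathcal L(f,g)$ in every $L^r(\Omega;\mathcal X)$, for all $(f,g)\in\mathcal B$. Proposition 6 is uniform in $\varepsilon$, so we may assume $(f,g)\in\mathcal B_0$.

By Theorem 1, $(\varphi_\varepsilon,\sigma_\varepsilon)\to(\varphi,\sigma)$ in $L^2(\Omega\times Q)^2$. Since $\gamma,h,h_j\in C^1$, the coefficients $q^\varepsilon,a_i^\varepsilon,\ell_j^\varepsilon$ converge in measure to $q,a_i,\ell_j$.

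Fix $n<\infty$ and write $(x^n,z^n)=\mathcal L^n(f,g)$. The difference $\mathcal L_\varepsilon^n(f,g)-\mathcal L^n(f,g)$ solves a linear system that is coercive uniformly in $\varepsilon$. Its forcing consists of:

* the term $\Delta\big((q^\varepsilon\wedge n-q\wedge n)x^n\big)$, with values in $H_{-2}$;
* products of $a_i^\varepsilon-a_i$ with $x^n$ or $z^n$, with values in $H$;
* the noise coefficient $\big((\ell_j^\varepsilon-\ell_j)z^n\big)_j$, with values in $\mathrm{HS}(U_2,H)$.

By dominated convergence and (A4), all of these tend to zero in $L^2$ over $\Omega\times(0,T)$. The energy estimate gives $\mathcal L_\varepsilon^n(f,g)\to\mathcal L^n(f,g)$ in $L^2(\Omega;\mathcal X)$.

By (5.1) and Theorem 2, the probability that truncation changes the solution tends to zero as $n\to\infty$, uniformly in $\varepsilon$. Hence $\mathcal L_\varepsilon(f,g)\to\mathcal L(f,g)$ in probability in $\mathcal X$. Proposition 6 bounds all moments uniformly, so the claim follows.

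Expanding the cost gives

$$
\begin{aligned}
\frac{J(u+\varepsilon k_u,w+\varepsilon k_w)-J(u,w)}\varepsilon={}&\mathbb E\langle x_\varepsilon(T),\pi_T\rangle+\mathbb E\int_Q\big(F_1x_\varepsilon+F_2z_\varepsilon+\beta_4uk_u+\beta_5wk_w\big)\\
&+\frac{\beta_2}2\,\mathbb E\langle x_\varepsilon(T),\varphi_\varepsilon(T)-\varphi(T)\rangle+O(\varepsilon).
\end{aligned}
$$

The last expectation tends to zero. Indeed, $x_\varepsilon(T)$ converges strongly in $L^2(\Omega;V^*)$, while $\varphi_\varepsilon(T)-\varphi(T)\rightharpoonup0$ in $L^2(\Omega;V)$ by Theorems 0 and 1. Passing to the limit and using (5.7) with the source (5.3) gives (1.4). This proves (b).

### 5.5 Optimality and removal of (E)

At an optimal control, (1.4) is nonnegative for every admissible direction. Take $k_u=1_E(s-u)$ and $k_w=0$, where $s\in\{0,1\}$ and $E\subset\Omega\times Q$ is any progressively measurable set. This gives the first inequality of (c) for $s=0,1$, and hence for all $s\in[0,1]$. The second inequality is proved in the same way.

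Finally, suppose that (E) fails. Consider the events $\Omega_k=\{k\le\|\varphi_0\|<k+1\}\in\mathcal F_0$ of positive probability. Under $\mathbb P(\,\cdot\mid\Omega_k)$, the process $W$ is still a Wiener process and all hypotheses hold, including (E). By uniqueness, changing a control on $\Omega_k$ changes its state only on $\Omega_k$. So an optimal control is also optimal for each conditioned problem. Apply (a) and (c) to these problems and join the adjoint states over the partition. ∎

## 6. Proof of Theorem 4

Let $y$ denote the running target: $y=(\varphi_Q,\sigma_Q)$ if $\beta_6>0$, and $y=\varphi_Q$ if $\beta_6=0$. It ranges over the reflexive space $\mathcal Y=\mathcal T^2$ or $\mathcal Y=\mathcal T$, respectively. For a control $\mathbf u=(u,w)$, put correspondingly $s(\mathbf u)=(\beta_1\varphi,\beta_6\sigma)$ or $s(\mathbf u)=\beta_1\varphi$. By Theorem 0, $s(\mathcal U)$ is bounded in $\mathcal Y$.

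With the $L^2(\Omega\times Q)$ pairing, we can write

$$J(\mathbf u)=J_0(\mathbf u)-\langle s(\mathbf u),y\rangle+C(y),$$

where $J_0$ is the cost with zero running targets and $C(y)$ does not depend on $\mathbf u$. The function

$$\Phi(y)=\sup_{\mathbf u\in\mathcal U}\big(\langle s(\mathbf u),y\rangle-J_0(\mathbf u)\big)$$

is finite, convex and Lipschitz on $\mathcal Y$. A continuous convex function on a reflexive Banach space is Fréchet differentiable on a dense $G_\delta$ set [9, 16]. Fix $y$ in this set.

**The tracked states converge strongly.** Let $\mathbf u_n$ be a minimizing sequence. Put $s_n=s(\mathbf u_n)$ and $\varepsilon_n=J(\mathbf u_n)-\inf J$. For $t>0$ and $\|e\|_{\mathcal Y}\le1$,

$$t\langle s_n,e\rangle\le\Phi(y+te)-\Phi(y)+\varepsilon_n.$$

Hence $\|s_n-\Phi'(y)\|_{\mathcal Y^*}\le o(t)/t+\varepsilon_n/t$. Letting $n\to\infty$ and then $t\downarrow0$ shows that $s_n\to\Phi'(y)$ in $\mathcal Y^*$. Moreover,

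$$\|s_n-s_m\|_{L^2(\Omega\times Q)}^2\le\|s_n-s_m\|_{\mathcal Y^*}\|s_n-s_m\|_{\mathcal Y}.$$

So $s_n$ converges strongly in $L^2(\Omega\times Q)$, and its limit does not depend on the minimizing sequence.

**Existence.** Pass to a subsequence along which $\mathbf u_n\rightharpoonup\mathbf u\in\mathcal U$ and

$$(\varphi_n,\mu_n,\sigma_n)\rightharpoonup(\varphi,\mu,\sigma)\quad\text{in }L^2(\Omega\times(0,T);H_2\times V\times V).$$

We have just shown that $\varphi_n\to\varphi$ strongly in $L^2(\Omega\times Q)$. Therefore $u_nh(\varphi_n)\rightharpoonup uh(\varphi)$ and $\sigma_nh(\varphi_n)\rightharpoonup\sigma h(\varphi)$. The sequence $\psi'(\varphi_n)$ is bounded in $L^2$ and converges in measure, so it converges weakly to $\psi'(\varphi)$.

If nutrient noise is present, then $\beta_6>0$. In that case $\sigma_n\to\sigma$ strongly, and the stochastic integrals converge by (A4).

Thus the limit solves (1.1) with control $\mathbf u$. It inherits the bounds of Theorem 0, and by Itô's formula it has a version continuous in $H\times H$. By uniqueness, it is the state of $\mathbf u$. The equation also shows that $\varphi_n(T)\rightharpoonup\varphi(T)$ in $L^2(\Omega;H)$.

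Each term of $J$ is weakly lower semicontinuous along this sequence, so $\mathbf u$ is optimal. Since the sum converges to $J(\mathbf u)$, each term converges separately. As $\beta_4,\beta_5>0$, the $L^2$ norms of $u_n$ and $w_n$ converge to those of $u$ and $w$. Hence $\mathbf u_n\to\mathbf u$ strongly.

**Uniqueness.** Let $\mathbf u_1$ and $\mathbf u_2$ be optimal. Applying the first step to constant sequences gives $\varphi_1=\varphi_2$, and also $\sigma_1=\sigma_2$ if $\beta_6>0$.

For fixed $\varphi$, the drifts in (1.1) are affine in $(\sigma,u,w)$. The nutrient noise is either absent or the same for the two states. So the control $(\mathbf u_1+\mathbf u_2)/2$ has state $(\varphi_1,(\sigma_1+\sigma_2)/2)$, and the state-dependent terms of its cost are those of $\mathbf u_1$ and $\mathbf u_2$. Strict convexity of the control terms forces $\mathbf u_1=\mathbf u_2$.

Every subsequence of a minimizing sequence therefore has a further subsequence converging strongly to this unique minimizer. Hence the whole sequence converges. ∎
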